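\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\C{{\bf C}}\def\P{{\bf P}}
\def\cA{\mathscr{A}}\def\cK{\mathscr{K}}\def\cN{\mathscr{N}}
\def\cO{\mathscr{O}}\def\cS{\mathscr{S}}\def\cX{\mathscr{X}}
\def\dra{\dashrightarrow}\def\eps{\varepsilon}\def\moins{\smallsetminus}
\def\con{\mathbin{\lrcorner}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\SL}{SL}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}
\title[Conic transforms of Fano threefolds of degree 10]
{On the conic transforms of a prime Fano threefold of degree 10}
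\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction: a surface in the fiber of the period map}

Let $\cX_{10}$ be the family of smooth complex Fano threefolds with Picard
number $1$, index $1$, and degree $10$. Its general member is a transverse
intersection
$$X=G(2,V_5)\cap\P(V_8)\cap\{q=0\}\subset\P(\wedge^2V_5)$$
of the Grassmannian with two hyperplanes and a quadric. Such threefolds are
said to be of type $\cX_{10}^0$. They form a smooth $22$-dimensional stack
$\cN_{10}$, and their intermediate Jacobians define a period map
$\wp:\cN_{10}\to\cA_{10}$.

Conics account for a failure of the Torelli theorem in this family. Blowing
up a general conic on $X$, flopping, and contracting the other extremal ray,
one obtains a new member of $\cX_{10}$ with the same intermediate Jacobian,
the {\em elementary transform} of $X$ (\cite{ip}, \S4.4). Logachev showed in
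\cite{lo} that for $X$ general, the Hilbert scheme $F_g(X)$ of conics is the
blow-up at one point of a smooth surface $F_m(X)$, which carries a
fixed-point-free involution $\iota$. We give a short proof of the following
result (\cite{dim}, Theorem 6.4, Theorem 7.1, and Remark 7.2).\footnote{The
numbers refer to the preprint of December 2008. The results of \cite{dim} on
line transforms, rank-$2$ sheaves, and quartic double solids are separate
statements, which we do not discuss.}

\begin{main}[Debarre--Iliev--Manivel, 2008]
Let $X$ be a general threefold of type $\cX_{10}$. One can attach to every
conic $c\subset X$, smooth or not, a smooth threefold $X_c$ of type
$\cX_{10}^0$ with the following properties.
\begin{itemize}
\item[(a)] It is birational to $X$. If $c$ is smooth and its plane is not
contained in $G(2,V_5)$, it is the elementary transform of $X$ along $c$.
\item[(b)] The scheme $F_g(X_c)$ is isomorphic to the blow-up of $F_m(X)$ at
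$[c]$.
\item[(c)] The map $c\mapsto X_c$ induces an injective morphism
$F_m(X)/\iota\to\cN_{10}$, which is an isomorphism onto the connected
component through $[X]$ of a fiber of $\wp$.
\end{itemize}
Moreover, the kernel of $d\wp$ has dimension $2$ at every point of $\cN_{10}$.
\end{main}

In \cite{dim}, the threefolds $X_c$ are built by birational geometry, with a
special analysis for degenerate conics. They are distinguished from one
another by Logachev's tangent bundle and reconstruction theorems, and by a
degeneration to quartic double solids.

Another proof can now be assembled from the work of Debarre and Kuznetsov,
who, after O'Grady and Iliev--Manivel (\cite{og2}, \cite{im}), encode $X$ by a
Lagrangian subspace $A\subset\wedge^3V_6$ and a hyperplane in $V_6$. It
combines their results on classification and birationalities (\cite{dk1}),
intermediate Jacobians (\cite{dk2}), and conics (\cite{dk3}) with O'Grady's
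theory of EPW sextics, and with the computation of $d\wp$ in \cite{dim}.

\medskip

We keep from this second approach the Lagrangian encoding and a bundle of
quadric surfaces, and we reprove the little we need about them. The rest is
replaced by four arguments which, to our knowledge, are new in this setting.
\begin{itemize}
\item The threefolds $X_c$ are distinguished by means of the Artinian
Gorenstein algebra cut out by $A$ on the cone over $G(3,V_6)$
(Proposition \ref{stab}).
\item Their surfaces of conics are compared by means of one binary quadratic
form, which depends symmetrically on two hyperplanes in $V_6$
(Proposition \ref{fano}).
\item The birational map $X\dra X_c$ comes from a single identity between
quadratic forms, (\ref{key}), valid for singular conics as well.
\item The kernel of $d\wp$ is computed directly on $G(2,V_5)$, by counting
dimensions (Theorem \ref{diff}). The method is Flenner's (\cite{fl}), as in
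\cite{dim}, but the intermediate fourfold and the rank computations it
requires disappear.
\end{itemize}
No result on conics in $X$, on EPW sextics, or on the existence of flops is
assumed. Besides textbook material, we use Bott's theorem, Rosenlicht's
theorem on generic quotients, the purity of the branch locus, and the
Cohen--Macaulay property of Grassmannians.

\section{Notation}\label{nota}

$\bullet$ $V_m$ is a complex vector space of dimension $m$, and
$\lambda\con a$ is the contraction of a multivector $a$ with a linear form
$\lambda$. Decomposable multivectors are nonzero by convention.

$\bullet$ The homogeneous coordinate ring of $G(k,V_n)$ is defined by quadrics
and is Cohen--Macaulay (\cite{ho}). Since the canonical bundle is $\cO(-n)$,
this ring is Gorenstein, with $a$-invariant $-n$.

$\bullet$ $G=G(2,V_5)$ has tautological subbundle $\cS$. By the previous
point, a threefold $X\subset G$ of type $\cX_{10}^0$ is projectively normal,
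its ideal in $\P(V_8)$ is generated by $q$ and the Pl\"ucker quadrics, and
$H^1(X,\cO_X(k))=H^2(X,\cO_X(k))=0$ for all $k$. We have $\omega_X=\cO_X(-1)$.
By the Lefschetz theorem, $\Pic(X)=\Z[\cO_X(1)]$, so $X$ contains no plane.

$\bullet$ A conic $c\subset G$ is a {\em $\tau$-conic} if its plane
$\langle c\rangle$ is not contained in $G$, a {\em $\rho$-conic} if
$\langle c\rangle$ is of the form $G(2,V_3)$, and a {\em $\sigma$-conic}
otherwise.

$\bullet$ We fix a volume form on $V_6$, so that the wedge product is a
symplectic form on $\wedge^3V_6$. The Lagrangian Grassmannian $\LG$ of this
space is simply connected, of dimension $55$. The Lagrangians that meet a given
one in dimension $\ge k$ form an irreducible subvariety of codimension
$k(k+1)/2$.

$\bullet$ $\LG^0\subset\LG$ is the open set of Lagrangians without
decomposable vectors. It is nonempty, because $\dim G(3,V_6)=9$, while
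containing a given line is a condition of codimension $10$.

$\bullet$ A point $p\in\P(V_6^\vee)$ corresponds to a hyperplane
$V_p\subset V_6$. Given $A\in\LG$, we set $K_p=A\cap\wedge^3V_p$.

\section{The Lagrangian $A$}

Both propositions in this section are known. The first is \cite{dk1},
Proposition B.9, and the second is due to O'Grady (\cite{og1}; see \cite{dk1},
Theorem B.2). We give direct proofs.

\subsection{Automorphisms of $A$}
For $\gamma\in\mathfrak{sl}(V_6)$, the quadratic form
$f_\gamma(a)=\gamma a\wedge a$ on $\wedge^3V_6$ vanishes on decomposable
vectors. The map $\gamma\mapsto f_\gamma$ is injective, and the quadrics
containing $G(3,V_6)$ form a space of dimension $210-175=35$. Hence the
$f_\gamma$ generate the ideal of $G(3,V_6)$, as is classical. On the other
hand, $f_\gamma\vert_A$ is the tangent vector defined by $\gamma$ in
$T_{\LG,A}=\Sym^2A^\vee$.

\begin{prop}\label{stab}
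The action of $\PGL(V_6)$ on $\LG^0$ has finite stabilizers and closed orbits.
The stabilizer of a general point is trivial.
\end{prop}

\begin{proof}
Let $C$ be the coordinate ring of $G(3,V_6)$; it has dimension $10$. The linear
equations $\ell_1,\dots,\ell_{10}$ of $A\in\LG^0$ form a system of parameters
in $C$, hence a regular sequence. Therefore
$$R=C/(\ell_1,\dots,\ell_{10})=\Sym(A^\vee)/(f_\gamma\vert_A)_\gamma$$
is an Artinian Gorenstein algebra. Its socle has dimension $1$ and sits in
degree $10-6=4$. Note that $R_2$ is the normal space at $A$ to the orbit of
$A$.

If $f_\gamma\vert_A=0$, we have $f_\gamma=\sum\ell_im_i$ with $m_i$ linear. The
relation $\sum\ell_im_i=0$ in $C$ is a Koszul relation, so
$m_i=\sum_jc_{ij}\ell_j$ for a constant skew-symmetric matrix $(c_{ij})$. Thus
$f_\gamma=0$ and $\gamma=0$. Stabilizers are therefore finite, and the orbits,
having all the same dimension, are closed in $\LG^0$.

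By Rosenlicht's theorem (\cite{ro}) and generic smoothness, the orbits in a
dense invariant open set are the fibers of a smooth morphism. If $A$ is in this
set and $g\in\SL(V_6)$ fixes $A$, it follows that $g$ acts trivially on $R_2$.
It has finite order, hence is diagonalizable on $R_1=A^\vee$. Let $r\in R_1$ be
an eigenvector. Since there is no socle in degrees $1$ and $2$, there are
eigenvectors $r',r''\in R_1$ with $rr'r''\ne0$. The product of any two of the
three eigenvalues is then $1$, so the eigenvalue of $r$ is $\pm1$. We obtain
$$R_1=R^+\oplus R^-,\qquad R^+R^-=0.$$

Modulo $R^+R^-$, any quadratic relation of $R$ reads $f^++f^-=0$, with
$f^\pm\in\Sym^2R^\pm$. The element $f^+=-f^-$ of $R_2$ is killed by $R^-$ and
by $R^+$, hence is zero. As $R$ is defined by quadrics, it is therefore
bigraded, and the ideals generated by $R^+$ and by $R^-$ have zero
intersection. But every nonzero ideal contains the socle, so $R^+$ or $R^-$
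vanishes.

Thus $g$ acts by the same sign on $A$ and on $\wedge^3V_6/A\simeq A^\vee$.
Having finite order, it acts by this sign on $\wedge^3V_6$, hence is scalar on
$V_6$.
\end{proof}

\subsection{The surface $S_A$}
Let $S_A\subset\P(V_6^\vee)$ be the scheme where the map
$A\to\wedge^3V_6/\wedge^3V_p$, whose kernel is $K_p$, has corank $\ge2$. Its
tangent spaces are governed by the following lemma (compare with \cite{dk3},
\S2.1).

\begin{lemm}\label{theta}
Let $K\subset\wedge^3V_5$ be a $2$-dimensional subspace without decomposable
vectors. The formula $\theta_\mu(k,k')=(\mu\con k)\wedge k'$ defines a
surjection $\theta:V_5^\vee\to\Sym^2K^\vee$.
\end{lemm}

\begin{proof}
If $\mu(v)=1$, we have
$\theta_\mu(k,k')=v\wedge(\mu\con k)\wedge(\mu\con k')$, which is symmetric.
View $K\subset\wedge^2V_5^\vee$ as a pencil of skew forms of rank $4$. Up to a
nonzero factor, $\theta_\mu(k,k)$ is the Pfaffian of the restriction of $k$ to
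$\Ker(\mu)$. For $k\ne0$, the linear form $\mu\mapsto\theta_\mu(k,k)$ is
therefore a vector of $V_5$ that spans $\Ker(k)$.

Every element of $\Sym^2K$ is a product. If $\theta$ is not surjective, there
are thus nonzero $k$ and $k'$ with $\theta_\mu(k,k')=0$ for all $\mu$. By the
above, they are independent, and $k+k'$ and $k-k'$ have the same kernel $V_1$.
Then $K$ is a pencil of skew forms on the $4$-dimensional space $V_5/V_1$, and
the Pfaffian vanishes on one of its members. This is a contradiction.
\end{proof}

\begin{prop}\label{surf}
For $A$ general, $S_A$ is a (nonempty) smooth connected surface, and
$\dim K_p=2$ for all $p\in S_A$.
\end{prop}

\begin{proof}
The variety $I=\{(A,p)\mid\dim K_p\ge2\}$ is irreducible of dimension $57$. The
locus where $\dim K_p\ge3$ has dimension $54$, hence does not dominate $\LG$.
Let $I^0\subset I$ be the open set where $K_p$ has dimension $2$ and contains
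no decomposable vector. Its complement has codimension $\ge 2$, because the
lines in $\P(\wedge^3V_p)=\P^9$ that meet the sixfold $G(3,V_p)$ have
codimension $2$ among all lines.

Near a point of $I^0$, write $A$ and $\wedge^3V_p$ as graphs of symmetric
matrices. The degeneracy scheme is the locus where their difference has corank
$\ge2$. After splitting off an invertible block of size $8$, it is the zero
scheme of a function with values in $\Sym^2K_p^\vee$. Fix $e\notin V_p$. When
$V_p$ moves to $\{v+t\mu(v)e\}$, a vector $k\in\wedge^3V_p$ moves to
$k+te\wedge(\mu\con k)$. The partial derivative of our function with respect to
$p$ is therefore a nonzero multiple of $\theta$. By Lemma \ref{theta}, the
projection $I^0\to\LG$ is smooth of relative dimension $2$. In particular,
$I\to\LG$ is surjective, and only connectedness remains to be proved.

Let $I^\nu\to Z\to\LG$ be the Stein factorization of the map from the
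normalization of $I$. If $Z\to\LG$ were ramified, it would be ramified along a
divisor, by purity. The preimage of this divisor contains a divisor of
$I^\nu$, hence meets $I^0$, where the projection is smooth; this is impossible.
Thus $Z$ is a connected \'etale cover of $\LG$, and $Z=\LG$.
\end{proof}

\section{The Fano threefolds $X_p$}

The construction and the two lemmas below, with the ideas of their proofs, come
from \cite{im} and \cite{dk1}, \S\S2--3.

\subsection{Equations}
Let $A\in\LG$, let $p$ be such that $\dim K_p=2$, and write
$V_p=V_5=\Ker(\lambda)$. Contraction with $\lambda$ identifies $A/K_p$ with a
subspace $V_8\subset\wedge^2V_5$. Choose $e$ with $\lambda(e)=1$, so that
$\wedge^3V_6=(e\wedge\wedge^2V_5)\oplus\wedge^3V_5$, and the two summands are
dual to each other. Since $A$ is Lagrangian, we have $K_p=V_8^\bot$ and
\begin{equation}\label{graph}
A=\{e\wedge x+\xi\mid x\in V_8,\ \ \xi\wedge y=q(x,y)\text{ for all }y\in V_8\}
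\end{equation}
for a unique symmetric form $q$ on $V_8$. Conversely, (\ref{graph}) attaches to
any pair $(V_8,q)$ a Lagrangian with $\dim K_p=2$.

For $v\in V_6$ and $a=e\wedge x+\xi\in A$, set
$$q_v(a)=v\wedge(\lambda\con a)\wedge a.$$
Then $q_e(a)=q(x,x)$, while for $v\in V_5$, we get the Pl\"ucker quadric
$q_v(a)=-v\wedge x\wedge x$. The $q_v$ therefore cut out in $\P(A/K_p)$ the
scheme
$$X_{A,p}=G\cap\P(V_8)\cap\{q=0\}.$$

\begin{lemm}\label{smooth}
The scheme $X_{A,p}$ is a smooth threefold if and only if $A\in\LG^0$.
\end{lemm}

\begin{proof}
The conormal space at $x$ to the cone over $G$ is $x\wedge V_5$. Transversality
fails at $[x]\in X_{A,p}$ exactly when this space contains a nontrivial
combination of the differentials of the three equations. This means that it
contains either a nonzero $k\in K_p$, or some $\xi$ with $e\wedge x+\xi\in A$.
In the first case, $k$ is decomposable; in the second, $e\wedge x+\xi$ is.

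Conversely, a decomposable vector of $A\moins K_p$ can be written
$(e+v)\wedge x$, with $v\in V_5$ and $x\in V_8$ decomposable. We have
$q(x,x)=v\wedge x\wedge x=0$, so $[x]\in X_{A,p}$, and transversality fails
there. If $k\in K_p$ spans $\wedge^3V_3$, the plane $G(2,V_3)$ lies in the
hyperplane defined by $k$. The two other equations have a common zero $[x]$ on
this plane, and $k\in x\wedge V_5$.
\end{proof}

\subsection{Isomorphisms}

\begin{lemm}\label{isom}
For $A,A'\in\LG^0$, every isomorphism $f:X_{A,p}\to X_{A',p'}$ is induced by an
element of $\PGL(V_6)$ that takes $(A,p)$ to $(A',p')$.
\end{lemm}

\begin{proof}
A nonzero Pl\"ucker quadric has rank $6$, so it cannot vanish on $V_8$. Hence
$v\mapsto q_v$ identifies $V_6$ with the space of quadrics containing
$X_{A,p}$. Since the embeddings are anticanonical, $f$ is linear and induces an
isomorphism $g:V_6\to V_6$ between the spaces of quadrics.

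As $X_{A,p}$ is smooth of codimension $4$, the $v$ such that $q_v$ is singular
at a given point $[x]$ of $X_{A,p}$ form a $2$-dimensional space. This space
contains, hence equals, the subspace of $V_5$ defined by $x$. These subspaces
span $V_5$. It follows that $g(V_p)=V_{p'}$ and that $f$ is induced by
$\wedge^2g$.

Applying $g$, we may assume that $p=p'$ and that $f$ is the identity. Then
$V'_8=V_8$ and $q'=t(q+q_v)$, with $t\ne0$ and $v\in V_5$. By (\ref{graph}),
the automorphism of $V_6$ that is the identity on $V_5$ and sends $e$ to
$t^{-1}e-v$ takes $A$ to $A'$.
\end{proof}

With Proposition \ref{stab}, this shows that every $X$ of type $\cX_{10}^0$ has
a finite automorphism group, so that
\begin{equation}\label{novf}
H^0(X,T_X)=0.
\end{equation}

\subsection{The family over $S_A$}
The variety $I$ is irreducible and dominates $\LG$, and $\PGL(V_6)$ is
transitive on $\P(V_6^\vee)$. The Lagrangian of a general threefold is
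therefore general. {\em From now on, we fix $A\in\LG^0$ with trivial stabilizer
and satisfying the conclusion of Proposition \ref{surf}.} We write $S=S_A$ and
$X_p=X_{A,p}$.

\begin{coro}\label{family}
The map $p\mapsto X_p$ defines an injective morphism $S\to\cN_{10}$ with closed
image. The $X_p$ have no nontrivial automorphisms.
\end{coro}

\begin{proof}
The $q_v$ define a subscheme of the bundle over $S$ with fibers $\P(A/K_p)$.
Its fibers are smooth (Lemma \ref{smooth}) and have constant Hilbert
polynomial, so it is a smooth family. Injectivity and the absence of
automorphisms follow from Lemma \ref{isom}. By the same lemma, a smooth
threefold with equations $(V_8,q)$ is in the image exactly when the Lagrangian
(\ref{graph}) is in the orbit of $A$. This orbit is closed in $\LG^0$.
\end{proof}

\section{The conics contained in $X_p$}

\subsection{Two hyperplanes}\label{two}
Let $p\in S$ and let $p'$ be any other point of $\P(V_6^\vee)$. Set
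$U=V_p\cap V_{p'}$, let $\lambda$ and $\lambda'$ be equations of $V_p$ and
$V_{p'}$, and choose $e,e'\in V_6$ dual to $\lambda,\lambda'$. We trivialize
$\wedge^4U$ by means of $e\wedge e'$. The wedge product is then a nondegenerate
symmetric form on $\wedge^2U$, the Pl\"ucker form. Write elements of $A$ as
\begin{align*}
a&=a_0+e\wedge x+e'\wedge x'+e\wedge e'\wedge z,\\
b&=b_0+e\wedge y+e'\wedge y'+e\wedge e'\wedge w,
\end{align*}
with coefficients in the exterior algebra of $U$. We also regard $x$, $x'$, $z$
as linear maps on $A$. We have
$$\lambda\con a=x+e'\wedge z,\qquad\lambda'\con b=y'-e\wedge w.$$
The relation $a\wedge b=0$ reads
\begin{equation}\label{lag}
x\wedge y'-x'\wedge y+z\wedge b_0-w\wedge a_0=0.
\end{equation}
The quadric $q=q_e$ attached to $p$, and the quadric $q'=q'_{e'}$ attached in
the same way to $p'$, are
\begin{equation}\label{qq}
q(a)=z\wedge a_0+x\wedge x',\qquad q'(b)=w\wedge b_0-y\wedge y'.
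\end{equation}

All nonzero elements of $\wedge^3U$ are decomposable, so $A\cap\wedge^3U=0$.
Since $A=A^\bot$, this says that $z:A\to U$ is surjective. Its kernel $A_U$ has
dimension $6$ and contains $K_p\oplus K_{p'}$. By (\ref{lag}), the form
$$\beta(a,b)=x\wedge y'$$
is symmetric on $A_U$, and $K_p\oplus K_{p'}$ lies in its kernel. By
(\ref{qq}), we have $\beta=q=-q'$ on $A_U$.

The map $x$ identifies $A_U/K_p$ with $M_U=V_8\cap\wedge^2U$, which therefore
has dimension $4$. The map $x'$ is injective on $K_p$ and sends it into, hence
onto, the orthogonal $M_U^\bot\subset\wedge^2U$. Consequently, the three maps
\begin{equation}\label{coker}
A\xrightarrow{(x',z)}\wedge^2U\oplus U,\qquad
A_U\xrightarrow{\ x'\ }\wedge^2U,\qquad
M_U\xrightarrow{\ \beta\ }\wedge^2U/M_U^\bot=M_U^\vee
\end{equation}
have the same cokernel. This holds for the cokernel sheaves as well, locally,
when $p'$ varies. The first map is contraction with $\lambda'$. Taking Fitting
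ideals, we see that {\em $S\moins\{p\}$ is the scheme where $\beta$ has rank
$\le2$ on $M_U$.} The rank is never smaller than $2$.

\subsection{The surface $F(X_p)$}
Following Logachev, we let $F(X_p)$ be the scheme of pairs $(c,U)$, where
$c\subset X_p$ is a conic and $U\subset V_p$ is a hyperplane with
$c\subset G(2,U)$. We describe it with the quadric bundle of \cite{dk3}, \S4.

A conic is given by a plane and a nonzero quadratic form on it, up to a scalar.
It lies in $X_p$ when every $q_v$ restricts to a multiple of this form. Since
$X_p$ contains no plane, the $v$ such that $q_v$ vanishes on $\langle c\rangle$
then form a hyperplane $V_{p(c)}\subset V_6$. Note that $p(c)\ne p$ if and only
if $c$ is a $\tau$-conic. If $c\subset G(2,U)$, we have
$\langle c\rangle\subset\P(M_U)$, and $U\subset V_{p(c)}$ because $q_v$
vanishes on $\wedge^2U$ for $v\in U$.

Consider therefore the blow-up
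$$B=\{(U,p')\mid U\subset V_p\cap V_{p'},\ \dim U=4\}$$
of $\P(V_6^\vee)$ at $p$, with exceptional divisor $E_B=\P(V_p^\vee)$. For
$(U,p')\in B$, let $Q_{U,p'}\subset\P(M_U)$ be the quadric defined by $q_v$,
for any $v\in V_{p'}\moins U$. Every plane in this quadric meets $X_p$ in a
conic. All of this is valid in families, so $F(X_p)$ is the relative scheme of
planes in the quadrics $Q_{U,p'}$.

\begin{lemm}\label{cover}
The scheme $F(X_p)$ is an \'etale double cover of the blow-up of $S$ at $p$.
\end{lemm}

\begin{proof}
Let $D\subset B$ be the scheme where $Q_{U,p'}$ has rank $\le2$. By
\S\ref{two}, we have $D\moins E_B=S\moins\{p\}$. Over $E_B$, the quadric is
given by the Pl\"ucker form on $M_U$. This form has the same cokernel,
$\wedge^2U/(M_U+M_U^\bot)$, as the Pl\"ucker form on $M_U^\bot$. If
$U=\Ker(\mu)$, we have $M_U^\bot=\mu\con K_p$, and the latter form is
$\theta_\mu$. So the rank is $\ge2$ over $E_B$ too, and by Lemma \ref{theta},
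the scheme $D\cap E_B=\{\theta_\mu=0\}$ is a line in $\P^4$.

Locally, $D$ is defined by the three entries of a symmetric matrix of size $2$.
Their restrictions to $E_B$ have independent differentials. Hence $D$ is a
smooth surface transverse to $E_B$, and it is the strict transform of $S$.

A quadratic form that vanishes on a hyperplane is a product of two linear
forms, also in families, so $F(X_p)\to B$ factors through $D$. Over $D$, the
quadrics are \'etale-locally given by the product of two coordinates, and such
a quadric has a scheme of planes consisting of two reduced points.
\end{proof}

The covering involution is Logachev's involution $\iota$: the two planes cut
out the two conics whose union is $X_p\cap\P(M_U)$.

\subsection{The surfaces $F_g(X_p)$ and $F_m(X_p)$}
The next statement is a special case of \cite{dk3}, Theorem 7.3.

\begin{prop}\label{fano}
There is an \'etale double cover $\widetilde S\to S$ such that, for every
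$p\in S$, the surface $F(X_p)$ is the blow-up of $\widetilde S$ at the two
points above $p$. One exceptional curve, $L_\sigma$, parametrizes the
$\sigma$-conics. The scheme $F_g(X_p)$ is the smooth surface obtained by
contracting the other one, $L_\rho$.
\end{prop}

\begin{proof}
For distinct points $p,p'\in S$, the form $\beta$ is nondegenerate on the
$2$-dimensional space $A_U/(K_p\oplus K_{p'})$. Its two isotropic lines define
an \'etale double cover of the complement of the diagonal in $S\times S$. The
diagonal has codimension $2$, so this cover extends to an \'etale cover of
$S\times S$. As $S$ is connected, its restrictions to the slices
$\{p\}\times S$ are all isomorphic to one cover $\widetilde S\to S$. The
isotropic lines correspond to the planes in $Q_{U,p'}$. The cover of Lemma
\ref{cover} thus agrees with the pull-back of $\widetilde S$ over
$S\moins\{p\}$, hence everywhere. This proves the first assertion.

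Over $F_g(X_p)$, the spaces $H^0(c,\cS^\vee)$ form a vector bundle of rank $4$,
since $\cS^\vee\vert_c$ is globally generated of degree $2$. The scheme
$F(X_p)$ is the projectivized kernel of the map $V_p^\vee\to H^0(c,\cS^\vee)$.
This map has rank $3$ if $c$ is a $\rho$-conic, and rank $4$ otherwise. Hence
$F(X_p)\to F_g(X_p)$ is an isomorphism away from $\rho$-conics, and the fiber
over a $\rho$-conic is a line, necessarily one of the two exceptional curves.
For $(U,p)\in D\cap E_B$, the two planes of $Q_{U,p}$ lie in the quadric
$G(2,U)$ and meet along a line, so they belong to opposite rulings. Exactly one
of them is of the form $G(2,V_3)$. One exceptional curve $L_\rho$ is therefore
the fiber over the unique $\rho$-conic $c_0$, and the other parametrizes the
$\sigma$-conics.

Near $[c_0]$, split off an invertible block of size $3$. Then $F(X_p)$ is
defined in $F_g(X_p)\times\P^1$ by one equation $sf+tg=0$, where the functions
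$f$ and $g$ vanish at $[c_0]$. Let $T$ be the Zariski tangent space to
$F_g(X_p)$ at $[c_0]$. Since $F(X_p)$ is a smooth surface, the kernel of
$s\,df+t\,dg$ on $T$ has dimension $1$ for all $(s:t)$. But $F_g(X_p)$ has
dimension $2$ at $[c_0]$. Hence $\dim T=2$, the functions $f$ and $g$ are local
coordinates, and $F(X_p)$ is the blow-up of the smooth point $[c_0]$.
\end{proof}

By definition, $F_m(X_p)$ is obtained from $F_g(X_p)$ by contracting
$L_\sigma$. Thus $F_m(X_p)\simeq\widetilde S$, and $c\mapsto p(c)$ induces an
isomorphism
\begin{equation}\label{FS}
F_m(X_p)/\iota\simeq S.
\end{equation}
For any conic $c$ on $X=X_p$, we now {\em define}
$$X_c=X_{p(c)}.$$
The surface $F_g(X_c)$ is the blow-up of $\widetilde S$ at one of the two
points $[c]$ and $\iota([c])$ above $p(c)$. Since $\iota$ exchanges these
points, part (b) of the Main Theorem follows.

\section{Elementary transformations}

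We prove part (a). If $c\subset X=X_p$ is a $\rho$-conic or a $\sigma$-conic,
we have $X_c=X$. Assume that $c$ is a $\tau$-conic, set $p'=p(c)$ and
$X'=X_{p'}$, and keep the notation of \S\ref{two}. The plane of $c$ is
$\P(A_c/K_p)$, where $A_c\subset A_U$ is a $\beta$-isotropic subspace of
dimension $5$ that contains $K_p\oplus K_{p'}$. By symmetry, $\P(A_c/K_{p'})$
is the plane of a $\tau$-conic $c'\subset X'$. The projections from these two
planes have the same target:
$$X\stackrel{\pi}{\dra}\P(A/A_c)=\P^4\stackrel{\pi'}{\dashleftarrow}X'.$$

\subsection{The birational map}

\begin{prop}\label{bir}
The projections $\pi$ and $\pi'$ map $X$ and $X'$ birationally onto the same
hypersurface.
\end{prop}

\begin{proof}
Let $W\subset\P(A/K_p)$ and $W'\subset\P(A/K_{p'})$ be the loci defined by the
Pl\"ucker quadrics. If $z\ne0$, the bivector $x+e'\wedge z$ is decomposable
exactly when $x\wedge z=0$. So $a$ defines a point of $W$ if and only if
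$x\wedge z=0$. Similarly, if $w\ne0$, then $b$ defines a point of $W'$ if and
only if $y'\wedge w=0$.

The map $z$ factors through $A/A_c$. Let $O\subset\P^4$ be the dense open set
where $z\ne0$ and $[z]\in\P(U)$ is on none of the lines parametrized by $c$ or
$c'$. For such $z$, the map
$$x(A_c)\longrightarrow z\wedge\wedge^2U,\qquad r\longmapsto z\wedge r,$$
is injective, because $c=\P(x(A_c))\cap G(2,U)$. Both spaces have dimension
$3$, so it is bijective. A vector of $A/A_c$ above $O$ therefore has a unique
lift $a\in A/K_p$ with $x\wedge z=0$, and this lift depends regularly on the
vector. In other words, the projection $W\dra\P^4$ is an isomorphism above $O$.
The same holds for $W'$.

Let $a,b\in A$ represent the lifts to $W$ and to $W'$ of the same vector. Then
$z=w$, and both $x$ and $y'$ are divisible by $z$, so $x\wedge y'=0$. Relation
(\ref{lag}) becomes $z\wedge a_0-w\wedge b_0=-x'\wedge y$, and (\ref{qq}) gives
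\begin{equation}\label{key}
q(a)-q'(b)=(x-y)\wedge(x'-y')=\beta(a-b,a-b).
\end{equation}
The right side vanishes, since $a-b\in A_c$. Hence $X\subset W$ and
$X'\subset W'$ define the same subscheme of $O$.

It remains to see that this subscheme is not empty. For $[z]\in\P(U)$, the
lines in $\P(V_p)$ through $[z]$ form a $\P^3\subset G$, which meets $X$. If
$[z]$ is general, it is on no line parametrized by $c'$ or by
$X\cap G(2,U)=c\cup\iota(c)$. A point of $X$ in this $\P^3$ is then a line that
meets $\P(U)$ only at $[z]$, so it projects to $O$.
\end{proof}

\subsection{The flop}

\begin{prop}\label{flop}
If the $\tau$-conic $c$ is smooth, $X'$ is the elementary transform of $X$
along $c$, and the Hodge structures $H^3(X,\Q)$ and $H^3(X',\Q)$ are
isomorphic.
\end{prop}

\begin{proof}
Since $A_c$ is isotropic, $x(A_c)$ and $x'(A_c)$ are orthogonal complements in
$\wedge^2U$. The Pl\"ucker form is nondegenerate on the first, hence on the
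second, and $c'$ is smooth. Let $Y$ and $Y'$ be the blow-ups of $X$ and $X'$
along $c$ and $c'$, and let $H$ and $H'$ be the pull-backs of the hyperplane
classes. The projections become morphisms $\varphi:Y\to\P^4$ and
$\varphi':Y'\to\P^4$, which pull back $\cO(1)$ to $-K_Y$ and $-K_{Y'}$.
Proposition \ref{bir} provides a birational map $\chi:Y\dra Y'$ over $\P^4$.
The rest is the usual two-ray argument.

On a smooth projective resolution $Z$ of $\chi$, the ramification divisors
$K_{Z/Y}$ and $K_{Z/Y'}$ are linearly equivalent. They are equal, because an
effective exceptional divisor does not move. So $\chi$ is an isomorphism
outside closed subsets of dimension $\le1$. It identifies the Picard groups,
which have rank $2$, and the canonical classes, which we denote by $K$.

The morphism $\varphi$ contracts the strict transform of
$\iota(c)\subset\P(M_U)$, so $-K$ is nef but not ample. The nef cone of $Y$ is
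thus spanned by $-K$ and $H$, and likewise that of $Y'$ by $-K$ and $H'$. If
$H$ and $H'$ were on the same side of the line spanned by $K$, there would be a
common ample class. Then $\chi$ would be an isomorphism, $H$ and $H'$ would be
proportional, and we would get $X\simeq X'$, against Corollary \ref{family}.

Hence $H'\equiv rK-sH$ with $s>0$. A curve contracted by $\varphi$ has positive
degree on $H$, hence negative degree on $H'$. It therefore lies in the base
locus of $\chi^*|H'|$, which has dimension $\le1$. So $\varphi$, and by
symmetry $\varphi'$, induce small contractions onto the normalization of their
common image. Since $H$ is $\varphi$-ample and $\varphi'$-antiample, $\chi$ is
the flop, and $Y'\to X'$ is the other extremal contraction of $Y'$.

Finally, blowing up a smooth rational curve does not change $H^3$. If
$Y^0\subset Y$ is the complement of a closed subset of dimension $\le1$, the
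restriction $H^3(Y,\Q)\to H^3(Y^0,\Q)$ is injective, and its image is
$W_3H^3(Y^0,\Q)$ (\cite{de}, Corollaire 3.2.17). Applying this to an open set
common to $Y$ and $Y'$, we get the last assertion.
\end{proof}

\section{The period map}

\subsection{The differential}
In this subsection, $X\subset G$ is {\em any} threefold of type $\cX_{10}^0$.
Its normal bundle is $N=\cO_X(1)^{\oplus2}\oplus\cO_X(2)$.

\begin{lemm}\label{bott}
We have
\begin{gather*}
h^1(\Omega^1_G\vert_X)=1,\qquad h^1(\Omega^2_G(1)\vert_X)=4,\\
h^2(\Omega^1_G\vert_X)=h^1(\Omega^1_G(-1)\vert_X)=h^2(\Omega^1_G(-1)\vert_X)=0.
\end{gather*}
\end{lemm}

\begin{proof}
After adding $(4,3,2,1,0)$, the weight of $\Omega_G^1(k)$ is $(k+4,k+2,3,1,0)$,
and those of the two summands of $\Omega_G^2(k)$ are $(k+4,k+1,3,2,0)$ and
$(k+3,k+2,4,1,0)$. By Bott's theorem (\cite{bo}), a sequence with a repetition
gives no cohomology, and any other gives cohomology in a single degree, its
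number of inversions. Among the groups $H^j(\Omega^1_G(k))$ for $-5\le k\le0$
and $H^j(\Omega^2_G(k))$ for $-3\le k\le1$, the only nonzero ones are therefore
$$H^1(\Omega_G^1)=\C,\quad H^6(\Omega_G^1(-5)),\quad
H^2(\Omega_G^2)=\C^2,\quad H^5(\Omega_G^2(-3)).$$
The lemma now follows from the Koszul resolution
$$0\to\cO_G(-4)\to\cO_G(-2)\oplus\cO_G(-3)^{\oplus2}
\to\cO_G(-1)^{\oplus2}\oplus\cO_G(-2)\to\cO_G$$
of $\cO_X$. Indeed, the second group contributes only to
$H^3(\Omega^1_G(-1)\vert_X)$, the fourth only to $H^2(\Omega^2_G(1)\vert_X)$,
and the third contributes twice to $H^1(\Omega^2_G(1)\vert_X)$.
\end{proof}

\begin{theo}\label{diff}
The kernel of $d\wp$ at $[X]$ has dimension $2$.
\end{theo}

\begin{proof}
Since $T_X\simeq\Omega^2_X(1)$, the second exterior power of the conormal
sequence gives an exact sequence
\begin{equation}\label{four}
0\to(\Sym^2N^\vee)(1)\to N^\vee\otimes\Omega^1_G(1)\to
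\Omega^2_G(1)\vert_X\to T_X\to0.
\end{equation}
Let $\cK$ be the image of the middle map, and let
$$\delta:H^1(T_X)\to H^2(\cK)\to H^3((\Sym^2N^\vee)(1))$$
be the composition of the two coboundary maps. The first term of (\ref{four})
has no $H^1$ or $H^2$. The second is
$(\Omega^1_G\vert_X)^{\oplus2}\oplus\Omega^1_G(-1)\vert_X$. By Lemma
\ref{bott}, we have $h^1(\cK)=2$, and the second coboundary map is injective.
Using (\ref{novf}), we obtain
$$\dim\Ker(\delta)=h^1(\Omega^2_G(1)\vert_X)-h^1(\cK)=4-2=2.$$

We claim that $\Ker(d\wp)=\Ker(\delta)$. By Griffiths' formula (\cite{gr}),
$d\wp(\xi)$ is contraction with $\xi\in H^1(T_X)$. If we write
$H^{2,1}(X)=H^1(T_X(-1))$, it becomes, up to sign, the bilinear form
$$(\alpha,\alpha')\longmapsto\xi\wedge\alpha\wedge\alpha'
\in H^3((\wedge^3T_X)(-2))=H^3(\omega_X).$$
Let $\eps\in H^1(T_X\otimes N^\vee)$ be the class of the normal sequence. The
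map $\eps:H^0(N(-1))\to H^1(T_X(-1))$ is surjective, because
$H^1(T_G(-1)\vert_X)$ is dual to $H^2(\Omega^1_G\vert_X)=0$. The class of the
$2$-extension (\ref{four}) is $\eps\wedge\eps$, up to a nonzero constant. Up to
such a constant, we therefore have
$$d\wp(\xi)(\eps(s),\eps(s'))=\xi\wedge\eps(s)\wedge\eps(s')
=\langle\delta(\xi),ss'\rangle$$
for all $s,s'\in H^0(N(-1))$. Now $N(-1)=\cO_X^{\oplus2}\oplus\cO_X(1)$ and $X$
is projectively normal, so the products $ss'$ span $H^0((\Sym^2N)(-2))$. This
space is Serre-dual to the target of $\delta$, and the claim follows.
\end{proof}

\subsection{The fiber}
We finally prove part (c) of the Main Theorem. Let $X=X_p$ be general. By
(\ref{FS}), the map in question is the morphism $S\to\cN_{10}$ of Corollary
\ref{family}, which is injective with closed image.

The plane of the $\rho$-conic of $X$ is the unique plane $G(2,V_3)$ contained
in $\P(V_8)$. It does not depend on $q$, so this conic is smooth for $q$
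general. Smooth conics thus form a nonempty open subset of the surface $F(X)$,
and the points $p(c)$, for $c$ a smooth $\tau$-conic, fill a dense open subset
of $S$. By Proposition \ref{flop}, $\wp$ maps this subset into the isogeny
class of $J(X)$, which is countable. Since $S$ is irreducible, $\wp$ is
constant on $S$.

Let $p'\in S$. The threefold $X_{p'}$ has no nontrivial automorphisms, so its
Kuranishi space is a local chart for $\cN_{10}$. Let $Z$ be the fiber through
the origin of the period map on this space, with its possibly nonreduced
structure. The germ $(S,p')$ maps injectively to $Z$, so $\dim Z\ge2$. By
Theorem \ref{diff}, the Zariski tangent space of $Z$ has dimension $2$. Hence
$Z$ is a smooth surface germ. An injective holomorphic map between manifolds of
the same dimension is an open embedding, so $S$ embeds as an open subspace of
the fiber of $\wp$. Its image is also closed and connected. This completes the
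proof of the Main Theorem.\qed

\begin{rema}
We also recover the description of $\Ker(d\wp)$ given in \cite{dim}, Theorem
7.1, for every smooth $X=X_{A,p}$. By Lemma \ref{bott} and Serre duality,
$H^1(T_G\vert_X)=0$, so the Kodaira--Spencer map $T_{I,(A,p)}\to H^1(T_X)$ is
surjective. Its kernel has dimension $57-22=35$, hence is the tangent space to
the orbit of $(A,p)$. This space injects into $T_{\LG,A}$ by Proposition
\ref{stab}, so $T_{S_A,p}$ injects into $H^1(T_X)$. The image lies in
$\Ker(d\wp)$ for general $(A,p)$, hence always. The proofs of Lemma \ref{theta}
and Proposition \ref{surf} then give
$$\Ker(d\wp)\simeq T_{S_A,p}\simeq\Ker(\theta)=(V_5/U_3)^\vee,$$
where $U_3$ is the span of the kernels of the skew forms in the pencil
$V_8^\bot$. Being $2$-dimensional, this space is isomorphic to $V_5/U_3$,
canonically up to a scalar.
\end{rema}

\end{document}
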